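\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bbd}{\mathbf d}
\newcommand{\bbbd}{\bar{\mathbf d}}
\newcommand{\tN}{\tilde N}
\newcommand{\bK}{\bar K}
\newcommand{\crea}{\varepsilon^+}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}

\title{Smooth densities for Poisson driven SDE's\\ by lending a single particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouleau and Denis showed that the solution of a Poisson driven SDE has a smooth density when the inverse of its Malliavin matrix has moments of all orders. We give a proof which uses no Dirichlet form, gradient or Sobolev space on the Poisson space. In each direction, one jump is already non-degenerate. A telescoping sum selects it, and all the integrations by parts are made on its mark. The same estimate gives their abstract criterion of smoothness.
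\end{abstract}

\section{Introduction}

The Malliavin calculus for equations with jumps goes back to Bismut \cite{bismut} and to Bichteler, Gravereaux and Jacod \cite{bgj}. Bouleau and Denis \cite{bd1,bd2} recast it so that the marks of the jumps may live in any local Dirichlet structure, called the bottom space. In \cite{bd3} they obtained a $C^\infty$ density for the solution of a Poisson driven SDE under a moment condition on the inverse Malliavin matrix. Their proof builds Sobolev spaces of every order on the Poisson space, shows that the solution and its image under the generator belong to them, and iterates a divergence operator. Recent work such as \cite{crz} rests on the same construction.

We prove the theorem without it. In a given direction, the Malliavin matrix is a sum $\sum q_j$ over the jumps. Under the hypotheses of \cite{bd3}, $\sum\sqrt{q_j}$ has moments of all orders. So the largest $q_j$ has negative moments of all orders as soon as the sum does. We share the characteristic function among the jumps, with weights that vanish to high order when $q_j$ is small. Mecke's formula turns each share into an oscillatory integral over one mark, to which the classical method of non-stationary phase applies. The solution is only ever differentiated with respect to its initial condition.

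The closest earlier argument is that of Fournier \cite{fournier}, who obtains smoothness from one well-chosen jump. He works in dimension one, assumes that part of the jump kernel has a smooth density, and chooses the jump by a stopping time. Estimating the characteristic function by adding particles is due to Picard \cite{picard}. Balancing a small error against a large weight is used in \cite{fournier} and by Bally and Cl\'ement \cite{bc}. The computation of the effect of one added particle comes from \cite{bd2}. What is added here is that the condition on the Malliavin matrix by itself provides a good jump, and that this jump can be selected although the choice depends on the future.

Three of the bounds assumed in \cite{bd3} are, as printed, too weak for the $L^p$ estimates used there, and indeed for the conclusion. We state them in corrected form and give a counterexample for each.

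Part 2 fixes the notation. Part 3 contains the oscillatory estimate and the abstract criterion. The theorem on SDE's is proved in Part 4, and the counterexamples form Part 5.

\section{Notation and hypotheses}

\subsection{The bottom structure}

Let $(\Xi,\mathcal X,\nu,\bbd,\gamma)$ be a local symmetric Dirichlet structure with carr\'e du champ $\gamma$, generator $a$ and $\sigma$-finite measure $\nu$ (see \cite{bh}). Thus
\begin{equation}\label{ibp}
\int\gamma[f,g]\,d\nu=-2\int f\,ag\,d\nu,\qquad f\in\bbd,\ g\in\mathcal D(a).
\end{equation}
It has a gradient, that is, a closed operator $f\mapsto f^\flat$ from $\bbd$ to $L^2(\nu;L_0)$, with $L_0$ a separable Hilbert space, such that $\gamma[f,g]=\langle f^\flat,g^\flat\rangle$. If $v\in\bbd^\ell$ and $F$ is $C^1$, Lipschitz and zero at $0$, then $F(v)\in\bbd$ and
\begin{equation}\label{chain}
F(v)^\flat=\sum_i\partial_iF(v)\,v_i^\flat .
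\end{equation}
Constants have gradient zero, and $\gamma$ is extended to complex functions by bilinearity.

For a separable Hilbert space $E$, the gradient extends by closure to a space $\bbd(E)$ of $E$-valued functions, and takes values in $L^2(\nu;L_0\hat\otimes E)$. We write $f\in\bbd^\infty(E)$ if all the iterated gradients $f^{(j\flat)}$ exist and
\[
\|f\|_{n,p}=\sum_{j=0}^n\|f^{(j\flat)}\|_{L^p(\nu)}<\infty\qquad\text{for all }n\ge0,\ p\ge2 .
\]
A set is \emph{bounded} in $\bbd^\infty=\bbd^\infty(\R)$ if each of these norms is bounded on it. We write $f\in\bbbd^\infty$ if $f\in\mathcal D(a)$ and $f,af\in\bbd^\infty$. These spaces contain those of the same name in \cite{bd3}.

\subsection{The Poisson measure}

Let $N$ be a Poisson measure on $[0,T]\times\Xi$ with intensity $ds\times\nu$, defined on its configuration space $(\Omega_1,\bbP_1)$. Its atoms are denoted $(s_j,u_j)$, and $\tN=N-ds\times\nu$. A vector semimartingale $Z$ is given on a filtered space $(\Omega_2,\bbP_2)$. We work on the product $(\Omega,\bbP)$ with the product filtration $(\cF_r)$. Almost surely the $s_j$ are distinct and are not jump times of $Z$.

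The operator $\crea=\crea_{(s,u)}$ evaluates a functional on the configuration with the atom $(s,u)$ added. Mecke's formula \cite[Theorem 4.1]{lp} states that
\begin{equation}\label{mecke}
\E\sum_jH(s_j,u_j)=\int_0^T\!\!\int_\Xi\E\big[\crea H(s,u)\big]\,\nu(du)\,ds
\end{equation}
for every measurable $H(\omega,s,u)$ which is nonnegative or satisfies $\E\sum_j|H(s_j,u_j)|<\infty$.

We also use the Bichteler--Jacod inequality (see \cite{mr}): for $p\ge2$, $t\le T$ and predictable $H$,
\begin{equation}\label{bj}
\E\sup_{r\le t}\Big|\int_0^r\!\!\int_\Xi H\,d\tN\Big|^p\le C_p\,\E\int_0^t\big(\|H_r\|_{L^2(\nu)}^p+\|H_r\|_{L^p(\nu)}^p\big)dr .
\end{equation}
Adding the compensator gives
\begin{equation}\label{bj1}
\E\Big(\int_0^t\!\!\int_\Xi|H|\,dN\Big)^p\le C_p\,\E\int_0^t\big(\|H_r\|_{L^1(\nu)}^p+\|H_r\|_{L^p(\nu)}^p\big)dr .
\end{equation}

\section{Oscillatory integrals and a criterion of smoothness}

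\begin{Le}\label{leibniz}
(i) If $v\in(\bbd^\infty)^\ell$ and $F$ is $C^1$ with $\nabla F$ of polynomial growth, then $F(v)-F(0)\in\bbd$ and \eqref{chain} holds.

(ii) If $f,g\in\bbd^\infty$, then $\gamma[f,g]\in\bbd^\infty$ and $\|\gamma[f,g]\|_{n,p}\le2^{n+1}\|f\|_{n+1,2p}\|g\|_{n+1,2p}$.
\end{Le}

\begin{proof}
(i) We may suppose $F(0)=0$. Apply \eqref{chain} to $F\chi(\cdot/r)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and let $r\to\infty$. The functions and their gradients are dominated by $C(1+|v|)^\mu(|v|+|v^\flat|)\in L^2(\nu)$ for some $\mu$, and the gradient is closed.

(ii) Let $B:E_1\times E_2\to E_3$ be bilinear of norm at most $1$, and let $f_i\in\bbd^\infty(E_i)$. Then $B(f_1,f_2)\in\bbd(E_3)$ and
\[
B(f_1,f_2)^\flat=B(f_1^\flat,f_2)+B(f_1,f_2^\flat).
\]
On the right, $B$ acts as the identity on the factor $L_0$, which does not increase its norm. This identity follows from (i) when $E_1,E_2$ are finite dimensional. In general, project on finite dimensional subspaces: the projections and their gradients converge in $L^4(\nu)$. By iteration, the $j$-th gradient of $B(f_1,f_2)$ is a sum of $2^j$ terms, each bounded by some $|f_1^{(i\flat)}|\,|f_2^{((j-i)\flat)}|$. Take $f_1=f^\flat$, $f_2=g^\flat$ and $B$ the scalar product of $L_0$, and use H\"older's inequality.
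\end{proof}

For smooth functions $f,F$ on Euclidean spaces and a fixed integer $\mu\ge0$, let $[f,F]_n$ be the smallest number $\Lambda\ge1$ such that their derivatives of orders $1$ to $n$ are bounded by $\Lambda(1+|\cdot|)^\mu$.

\begin{Pro}\label{osc}
Let $k\ge1$ and $m=2k+2$. Let $v\in(\bbd^\infty)^\ell$ be a vector whose first $d$ components $c=(c_1,\dots,c_d)$ belong to $\bbbd^\infty$. Let $f:\R^d\to\R$ and $F:\R^\ell\to[0,\infty)$ be smooth, with $[f,F]_n<\infty$ for all $n$. Put $\phi=f(c)$ and $q=\gamma[\phi]$. Then for $\lambda>0$ and $R\ge1$,
\[
\Big|\int_\Xi e^{i\lambda\phi-RF(v)}\big(1-e^{-Rq^m}\big)\,d\nu\Big|\le C\,[f,F]_{k+1}^{\kappa}\,R^{k+1}\lambda^{-k}.
\]
Here $\kappa$ depends only on $k$, and $C$ depends only on $k,\ell,\mu$ and on a bounded subset of $\bbd^\infty$ containing the $v_j$ and the $ac_i$.
\end{Pro}

\begin{proof}
Put $V_i=\gamma[c_i,\cdot]$. Let $\cW$ be the set of functions obtained from the $v_j$ and the $ac_i$ by applying finitely many $V_i$, possibly none. By Lemma \ref{leibniz}(ii), each of them is in $\bbd^\infty$, and its norms are controlled by the given bounded set. Let $\cP$ be the algebra of polynomials in the elements of $\cW$ and in the functions $\partial^\alpha f(c)$, $\partial^\alpha F(v)$, $|\alpha|\ge1$. Put
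\[
\psi_i=\partial_if(c),\qquad L=\sum_i\psi_iV_i,\qquad \delta=\sum_i\big(V_i\psi_i+2\psi_i\,ac_i\big).
\]
By the chain rule, $L$ maps $\cP$ into itself, and $\cP$ contains $\delta$, $LF(v)$ and $q=L\phi=\sum_{i,j}\psi_i\psi_jV_ic_j$.

The integral to be estimated equals $R\int_0^1\!\int\Theta q^m\,d\nu\,d\tau$, where
\[
\Theta=e^{i\lambda\phi-R\Sigma},\qquad\Sigma=F(v)+\tau q^m .
\]
Fix $\tau$, and let $h=\Theta q^{r+1}P$ with $P\in\cP$ and $r\ge0$. Then $\psi_ih$ is a smooth function of finitely many elements of $\cW$, and this function vanishes at the origin. Its gradient has polynomial growth, because $m$ is even and so $\Sigma\ge0$ for all values of the variables. Hence $\psi_ih\in\bbd$, and \eqref{ibp} gives $\int V_i(\psi_ih)\,d\nu=-2\int\psi_ih\,ac_i\,d\nu$. Summing over $i$, we get $\int(Lh+\delta h)\,d\nu=0$. Since $L\Theta=(i\lambda q-R\,L\Sigma)\Theta$, this reads
\[
\int\Theta q^{r+2}P\,d\nu=\frac{R}{i\lambda}\int\Theta q^rP'\,d\nu,\qquad
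P'=qP\,L\Sigma-\frac1R\big((r+1)P\,Lq+q\,LP+\delta qP\big)\in\cP .
\]
Start from $P=1$ and apply this $k$ times. As $|\Theta|\le1$,
\[
\Big|\int\Theta q^m\,d\nu\Big|\le(R/\lambda)^k\int q^2|P_k|\,d\nu .
\]
Here $P_k$ is a universal polynomial in $\tau$, $1/R$, elements of $\cW$, and derivatives of $f$ and $F$ of orders $1$ to $k+1$. These derivatives are bounded by $[f,F]_{k+1}(1+|v|)^\mu$. Because of the factor $q^2$, it follows that $q^2|P_k|$ is at most $C[f,F]_{k+1}^\kappa$ times a finite sum of products $|w_1\cdots w_n|$ with $w_i\in\cW$ and $n\ge2$. H\"older's inequality bounds their integrals.
\end{proof}

The criterion of \cite[Section 5]{bd3} is the following statement, applied to the Dirichlet structure of the Poisson space. We shall not need it for the SDE.

\begin{Cor}\label{criterion}
Suppose that $\nu$ is a probability, that $X\in(\bbbd^\infty)^d$ and that $\gamma[X]^{-1}\in\bigcap_{p\ge1}L^p(\nu)$. Then $X$ has a $C^\infty$ density.
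\end{Cor}

\begin{proof}
Let $|\theta|=1$ and $\lambda\ge1$. Take $v=c=X$, $f(y)=\theta\cdot y$, $F=0$ and $R=\sqrt\lambda$. Since $q\ge|\gamma[X]^{-1}|^{-1}$ and $e^{-x}\le k!\,x^{-k}$,
\[
\Big|\int e^{i\lambda\theta\cdot X}d\nu\Big|\le\int e^{-Rq^m}d\nu+CR^{k+1}\lambda^{-k}\le C\lambda^{(1-k)/2}.
\]
As $k$ is arbitrary, the characteristic function is rapidly decreasing.
\end{proof}

\section{Application to Poisson driven SDE's}

\subsection{The equation}

We study the equation in $\R^d$
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\!\!\int_\Xi c(s,X_{s-},u)\,\tN(ds,du)+\int_0^t\sigma(s,X_{s-})\,dZ_s ,
\end{equation}
where $c$ and $\sigma$ may depend predictably on $\omega_2\in\Omega_2$ and are $C^\infty$ in $x$. Given a solution, we put
\[
A(s,u)=D_xc(s,X_{s-},u),\qquad g(s,u)=\gamma[c(s,X_{s-},\cdot)](u),\qquad dU_s=\sum_iD_x\sigma_{\cdot,i}(s,X_{s-})\,dZ^i_s,
\]
with a predictable version of the matrix $g$.

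\medskip
\noindent\underline{Assumption (Z)}. For every $p\ge2$, every $t\le T$ and every predictable $h$,
\[
\E\sup_{r\le t}\Big|\int_0^rh\,dZ\Big|^p\le C_p\,\E\int_0^t|h_r|^p\,dr .
\]

\noindent\underline{Assumption (\={R})}. The bounds in 1.\ are uniform in $(\omega_2,s,x)$.
\begin{enumerate}
\item
a) For each $n\ge0$, the components of $D^n_xc(s,x,\cdot)$ are in $\bbbd^\infty$. They and their images under $a$ are bounded in $\bbd^\infty$.

b) For some $\beta\in[1,2)$, $c(s,x,\cdot)^\flat$ is bounded in $L^\beta(\nu)$.

c) $I+D_xc$ is invertible, and $(I+D_xc)^{-1}D_xc$ is bounded in $L^p(\nu)$ for each $p\ge2$.
\item $D_x\sigma$ is bounded, and $\sup_{s,x}|D_x^n\sigma|$ has moments of all orders for each $n\ge2$.
\item Equation \eqref{sde} has a solution $X$, and $(I+\Delta U_s)^{-1}$ exists and is bounded by a constant.
\end{enumerate}

\noindent{\bf Remarks:}\\
1- Conditions 1.a) and 1.b) follow from condition 1.\={c}) of \cite{bd3}, which is imposed for all $p\ge1$ and so gives $\beta=1$. Hypotheses (H) and (C) of that paper, and its pointwise bounds on $c$ and its derivatives, are not needed.\\
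2- In \cite{bd3}, the bound on $Z$ is stated for $p=2$ only, and the bounds on $D_x\sigma$ and in 1.c) may be random with finite moments. These weaker forms do not give the Gronwall estimates in $L^p$ used there. Part 5 shows that the theorem is false under each of them.\\
3- The last factor in 1.c) is printed in \cite{bd3} as $c$. We read it as $D_xc$, which is the factor in the equation for the inverse flow given there. In any case, 1.c) and the bound in 3.\ serve only to give the moments of $\bK$ in Lemma \ref{moments}, and the original proof needs these moments too.

\medskip
To treat both integrals at once, for $B=(H,h)$ we write
\[
\int B\,dM=\int\!\!\int_\Xi H\,d\tN+\int h\,dZ,\qquad|B|_p=\|H\|_{L^2(\nu)}+\|H\|_{L^p(\nu)}+|h| .
\]
By \eqref{bj} and (Z),
\begin{equation}\label{bdg}
\E\sup_{r\le t}\Big|\int_0^rB\,dM\Big|^p\le C_p\,\E\int_0^t|B_r|_p^p\,dr,\qquad p\ge2 .
\end{equation}
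Let $b(r,x)=(c(r,x,\cdot),\sigma(r,x))$, so that \eqref{sde} reads $dX_r=b(r,X_{r-})\,dM_r$. By 1.a), 2.\ and Taylor's formula, $b$ is smooth in $x$ for each norm $|\cdot|_p$. Moreover $|Db|_p$ is bounded, and $\sup_{r,x}|D^nb|_p$ has moments of all orders for $n\ge2$.

\subsection{The flow and the lent particle}

The three lemmas of this subsection are standard in substance (see \cite{fk,protter} for the first two and \cite{bd2} for the third). We prove them because the coefficients are random. Let $K$ solve
\[
K_t=I+\int_0^tDb(r,X_{r-})K_{r-}\,dM_r .
\]

\begin{Le}\label{moments}
$K_r$ has an inverse $\bK_r$, and $\sup_{r\le T}(|K_r|+|\bK_r|)$ has moments of all orders.
\end{Le}

\begin{proof}
For $K$, use \eqref{bdg} and Gronwall's lemma. Next, $dK=dW\,K_-$ with $W=\int\!\!\int A\,d\tN+U$. The process
\[
\bar W=W-[W,W]^c-\sum(\Delta W)^2(I+\Delta W)^{-1}
\]
satisfies $\bar W+[\bar W,W]=W$. By the product rule, the solution of $d\bK=-\bK_-\,d\bar W$, $\bK_0=I$, is therefore the inverse of $K$.

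In this equation, $\int\bK_-\,dW$ is controlled by \eqref{bdg}. The correction due to the atoms of $N$ is at most $\int\!\!\int|\bK_-|\,|A|\,|(I+A)^{-1}A|\,dN$, which is controlled by \eqref{bj1}, 1.a) and 1.c). By 2.\ and 3., the other corrections are at most $C\sum_i\int|\bK_-|\,d[Z^i]$. Now if $\xi=\int h\,dZ^i$, then $[\xi]=\xi^2-2\int\xi_-h\,dZ^i$, so (Z) with exponents $2p$ and $p$ gives
\[
\E\Big(\int_0^th^2\,d[Z^i]\Big)^p\le C\,\E\int_0^t|h_r|^{2p}\,dr .
\]
We take $h^2=|\bK_-|$. After stopping, we obtain $\E\sup_{r\le t}|\bK_r|^p\le C+C\int_0^t\E|\bK_{r-}|^p\,dr$, and Gronwall's lemma applies.
\end{proof}

From now on $t\in(0,T]$ is fixed. Let $s\le t$, and let $y$ be an $\cF_s$-measurable vector with moments of all orders. We denote by $(Y^y,J^y)$ the solution on $[s,t]$ of
\begin{align*}
dY_r&=\big(b(r,X_{r-}+Y_{r-})-b(r,X_{r-})\big)\,dM_r,&Y_s&=y,\\
dJ_r&=Db(r,X_{r-}+Y_{r-})J_{r-}\,dM_r,&J_s&=I .
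\end{align*}

\begin{Le}\label{flow}
For each $s$ there is a random smooth map $\Phi_s:\R^d\to\R^d$ such that, for every such $y$, almost surely $Y_t^y=\Phi_s(y)$ and $J_t^y=D\Phi_s(y)$. For each $n\ge1$, the variable $\sup_y|D^n\Phi_s(y)|/(1+|y|)$ has moments of all orders, bounded uniformly in $s$.
\end{Le}

\begin{proof}
First let $y$ be deterministic. Let $\cS^p$ be the space of adapted c\`adl\`ag processes on $[s,t]$ with norm $\|\sup_r|\cdot|\,\|_{L^p(\bbP)}$. The Picard iterates $Y^{(j)}$, started from $0$, converge to $Y^y$ in $\cS^p$, locally uniformly in $y$. By Taylor's formula, H\"older's inequality and \eqref{bdg}, each iterate is a smooth function of $y$ with values in every $\cS^p$, and can be differentiated under the integral sign:
\[
D^nY^{(j+1)}=D^ny+\int_s^\cdot\big(Db(r,X_{r-}+Y^{(j)}_{r-})\,D^nY^{(j)}_{r-}+\Pi_r\big)\,dM_r .
\]
Here $\Pi$ is a sum of products of one derivative of $b$ with derivatives of $Y^{(j)}$ of orders $1$ to $n-1$. By induction on $n$, the functions $\varphi_j(r)=\E\sup_{[s,r]}|D^nY^{(j)}|^p$ satisfy $\varphi_{j+1}(r)\le C+C\int_s^r\varphi_j$. Hence $\varphi_j\le Ce^{CT}$, with $C$ independent of $j$, $s$ and $y$.

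If a sequence of Banach valued maps converges locally uniformly and its derivatives of each order are uniformly bounded, then these derivatives converge too, by Taylor's formula. So $y\mapsto Y^y\in\cS^p$ is smooth, $DY^y=J^y$, and for $n\ge1$ and $p>d$,
\[
\E\int_{\R^d}|D^nY^y_t|^p\,(1+|y|)^{-p}\,dy\le C_{n,p}.
\]
By Fubini's theorem, measurable versions of the $D^nY_t^y$ are almost surely the weak derivatives of $y\mapsto Y_t^y$. The Sobolev embedding $W^{1,p}\subset C^0$ on unit balls then gives $\Phi_s$ and its bounds.

The two identities hold for deterministic $y$, hence for simple $\cF_s$-measurable $y$. They extend to general $y$, because \eqref{bdg} and Gronwall's lemma give
$\|Y^y-Y^{y'}\|_{\cS^p}+\|J^y-J^{y'}\|_{\cS^p}\le C\|y-y'\|_{L^{3p}(\bbP)}$.
\end{proof}

\begin{Le}\label{lent}
For almost every $s\le t$ and $\bbP\times\nu$-almost every $(\omega,u)$, with $y=c(s,X_{s-},u)$,
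\[
\crea X_t=X_t+\Phi_s(y),\qquad\crea K_s=(I+A(s,u))K_{s-},\qquad\crea K_t=D\Phi_s(y)\,\crea K_s .
\]
\end{Le}

\begin{proof}
By \eqref{mecke}, an almost sure property remains true after applying $\crea$, for almost every $(s,u)$. If $B=(H,h)$ is predictable and $\int_0^T|B_r|_2^2\,dr<\infty$ almost surely, then
\[
\crea\int_0^rB\,dM=\int_0^r\crea B\,dM+H(s,u)\1_{\{s\le r\}} .
\]
This is clear for elementary $B$. In general, choose elementary $B^j$ such that $\int|B^j-B|_2^2\,dr\to0$ almost surely, $H^j\to H$ almost everywhere, and the integrals converge uniformly almost surely. These convergences persist under $\crea$, and they make the right-hand side converge in probability.

Apply this to the equations of $X$ and $K$, leaving aside the term $\int\sigma(r,0)\,dZ_r$, which does not depend on $N$. Nothing changes before time $s$. At time $s$, the two processes receive the jumps $y$ and $A(s,u)K_{s-}$. On $[s,t]$, the processes $\crea X-X$ and $\crea K$ solve the same equations as $Y^y$ and $J^y\,\crea K_s$. By 1.a), $y$ has moments of all orders for almost every $u$. Uniqueness and Lemma \ref{flow} give the result.
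\end{proof}

\subsection{Smoothness of the density}

\begin{Th}\label{main}
Assume (Z) and (\={R}), and put
\[
Q_t=\int_0^t\!\!\int_\Xi\bK_s\,\gamma[c(s,X_{s-},\cdot)](u)\,\bK_s^*\;N(ds,du).
\]
If $Q_t^{-1}\in\bigcap_{p\ge1}L^p(\bbP)$, then $X_t$ has a $C^\infty$ density, all of whose derivatives are bounded.
\end{Th}

\begin{proof}
Fix $k\ge1$ and $m=2k+2$. Let $|\theta|=1$, $\lambda\ge1$ and $R=\sqrt\lambda$. The letter $\Lambda$ denotes positive random variables with moments of all orders. They may change from line to line and, like the constants $C$, do not depend on $\theta$ or $\lambda$. For the atoms with $s_j\le t$, and for $\eta\in\R^d$, put
\[
G_j=\bK_{s_j}\,g(s_j,u_j)\,\bK_{s_j}^*,\qquad S_r(\eta)=\sum_{s_j\le r}(\eta^*G_j\eta)^m,
\]
\[
q_j=\theta^*K_tG_jK_t^*\theta,\qquad S=S_t(K_t^*\theta)=\sum_jq_j^m .
\]

\emph{Step 1: one jump is large.} By 1.a) and 1.b), $|g(s,\cdot)|^{\beta/2}$ is bounded in $L^p(\nu)$ for every $p\ge1$. So \eqref{bj1} and Lemma \ref{moments} give $\sum_j|G_j|^{\beta/2}\le\Lambda$. Consequently the coefficients of the polynomials $S_r$ are bounded by $\Lambda$, and $\sum_jq_j^{\beta/2}\le\Lambda$. Now
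\[
\frac1{|\bK_t|^2\,|Q_t^{-1}|}\le\theta^*K_tQ_tK_t^*\theta=\sum_jq_j\le\big(\max_jq_j\big)^{1-\beta/2}\sum_jq_j^{\beta/2}.
\]
Since $\beta<2$, we get $S\ge\max_jq_j^m\ge1/\Lambda$, and therefore
\begin{equation}\label{small}
\E\,e^{-RS}\le k!\,R^{-k}\,\E\Lambda^k\le CR^{-k}.
\end{equation}

\emph{Step 2: selecting the jump.} The times $s_j$ are distinct, so
\[
1-e^{-RS}=\sum_je^{-RS_{s_j-}(K_t^*\theta)}\big(1-e^{-Rq_j^m}\big).
\]
For finitely many atoms this sum telescopes, and the general case follows by dominated convergence. We multiply by $e^{i\lambda\theta\cdot X_t}$ and apply \eqref{mecke}, which is legitimate since the moduli of the terms add up to at most $1$.

Adding the atom $(s,u)$ changes neither the polynomial $S_{s-}$ nor $g(s,u)$. For fixed $(\omega,s)$, write $c=c(s,X_{s-},\cdot)$ and
\[
v=(c,A(s,\cdot)),\qquad f=\theta\cdot\Phi_s,\qquad\phi=f(c),\qquad F(y,z)=S_{s-}\big(K_{s-}^*(I+z)^*\nabla f(y)\big)\ge0,
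\]
where $y\in\R^d$ and $z\in\R^{d\times d}$. By Lemma \ref{lent}, the added atom has the following effects:
\begin{itemize}
\item $\theta\cdot X_t$ becomes $\theta\cdot X_t+\phi(u)$;
\item $S_{s-}(K_t^*\theta)$ becomes $F(v(u))$;
\item $K_t\bK_s$ becomes $D\Phi_s(c(u))$, so the value of $q_j$ at this atom is $\nabla f(c)^*\gamma[c]\nabla f(c)=\gamma[\phi]$, evaluated at $u$.
\end{itemize}
Hence
\begin{equation}\label{key}
\E\big[e^{i\lambda\theta\cdot X_t}(1-e^{-RS})\big]=\int_0^t\E\Big[e^{i\lambda\theta\cdot X_t}\int_\Xi e^{i\lambda\phi-RF(v)}\big(1-e^{-R\gamma[\phi]^m}\big)\,d\nu\Big]\,ds .
\end{equation}

\emph{Step 3: integrating by parts on its mark.} The inner integral is that of Proposition \ref{osc}. By 1.a), the components of $v$ and of $ac$ stay in a fixed bounded subset of $\bbd^\infty$. The polynomial $S_{s-}$ has degree $2m$. By Lemmas \ref{moments} and \ref{flow}, each derivative of its argument in $F$ is bounded by $(1+|(y,z)|)^2$ times a variable whose moments are bounded uniformly in $s$ and $\theta$. So with $\mu=4m$, all the $[f,F]_n$ have moments bounded uniformly in $s$ and $\theta$. Thus \eqref{key} has modulus at most $CR^{k+1}\lambda^{-k}$. Together with \eqref{small}, this gives
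\[
\big|\E\,e^{i\lambda\theta\cdot X_t}\big|\le CR^{-k}+CR^{k+1}\lambda^{-k}\le C\lambda^{(1-k)/2}.
\]
As $k$ is arbitrary, Fourier inversion gives the theorem.
\end{proof}

\noindent{\bf Remark:} Condition 1.b) is used only in Step 1. As any $\beta<2$ is allowed, the jumps need not have finite variation, whereas they do under the hypotheses of \cite{bd3}. The argument does not reach $\beta=2$, a case which lies outside the theorem of \cite{bd3}.

\section{Examples: the three corrected bounds}

This part is not used in the proof. Take $d=1$, $x_0=0$ and $T=2$. Let $\Xi=\mathbb N^*\times\R$, let $\nu$ be the product of the counting measure and the standard Gaussian measure, and put the Ornstein--Uhlenbeck structure on the second variable. For $s\le1$, take $\sigma=0$ and $c(s,x,(j,z))=z/j^2$.

Then $Q_1=\sum_jN_jj^{-4}$, where the $N_j$ are independent Poisson variables of mean $1$. Hence $\bbP(Q_1<n^{-4})\le e^{-n}$, and $Q_1^{-1}$ has moments of all orders. Given the $N_j$, the variable $X_1$ is centred Gaussian with variance $Q_1$, so it has a smooth, even, positive density $p_1$.

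We continue on $(1,2]$ in three ways. In each of them $\gamma[c]=0$, so that $Q_2=Q_1$, and the printed hypotheses of \cite{bd3} hold. Let $\Lambda\ge1$ be an $\cF_0$-measurable variable on $\Omega_2$ with moments of all orders and $\E e^\Lambda=\infty$.

\medskip
\noindent a) \emph{A random bound on $D_x\sigma$.} Take $c=0$, $dZ_s=ds$ and $\sigma=-\Lambda x$.

\medskip
\noindent b) \emph{A random bound in 1.c).} Take $\sigma=0$ and $c=-(1-1/\Lambda)\sin x\;\1_{\{j=1\}}$. Both $(1+D_xc)^{-1}c$ and $(1+D_xc)^{-1}D_xc$ are bounded by $\Lambda\1_{\{j=1\}}$.

\medskip
In these two cases $X_2=\Psi(X_1)$, where $\Psi$ is an increasing diffeomorphism which fixes $0$ and is independent of $X_1$. In a), $\Psi'(0)=e^{-\Lambda}$. In b), $\Psi'(0)=\Lambda^{-n}e^{1-1/\Lambda}$, where $n$ is an independent Poisson variable of mean $1$. So $\E[1/\Psi'(0)]=\infty$ in both cases. By Fatou's lemma, $\bbP(|X_2|\le y)/y\to\infty$ as $y\downarrow0$, and $X_2$ has no continuous density.

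\medskip
\noindent c) \emph{The bound on $Z$ for $p=2$ only.} Take $c=0$ and $Z=\zeta\1_{[\tau,\infty)}$ in its own filtration. Here $\tau$ is exponential, $\zeta$ is independent of $\tau$, and $\bbP(\zeta>z)=z^{-3}$ for $z\ge1$. Let $\sigma$ be odd and nondecreasing in $x$, with bounded derivatives, and equal to $x^3$ on $[-1,1]$. The law of $X_2$ is a nontrivial mixture of those of $X_1$ and of $X'=X_1+\zeta\sigma(X_1)$.

For $w\ge0$, let $h(w)\in(0,1]$ solve $h=1-wh^3$. The function $\varrho(w)=1-w+3w^2-h(w)$ satisfies $0\le\varrho(w)\le3w^2$, and $\varrho(w)\sim12w^3$ at $0$. Expanding $p_1$ at $0$ and using $\E\zeta^2<\infty$, we find, as $y\downarrow0$,
\[
\bbP(0<X'\le y)=\E\int_0^{yh(\zeta y^2)}p_1(x)\,dx=\pi(y)-p_1(0)\,y\,\E\varrho(\zeta y^2)+O(y^7),
\]
where $\pi$ is an odd polynomial of degree at most $5$. The middle term is $o(y^5)$ by dominated convergence. It is not $O(y^7)$, by Fatou's lemma and $\E\zeta^3=\infty$. Since the law of $X'$ is symmetric, it has no smooth density, and neither has that of $X_2$.

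\begin{thebibliography}{00}
\bibitem{bc}{\sc Bally V., Cl\'ement E.} ``Integration by parts formula and applications to equations with jumps'', arXiv:0911.3017 (2009).
\bibitem{bgj}{\sc Bichteler K., Gravereaux J.-B., Jacod J.} {\it Malliavin Calculus for Processes with Jumps}, Gordon and Breach (1987).
\bibitem{bismut}{\sc Bismut J.-M.} ``Calcul des variations stochastique et processus de sauts'', {\it Z. Wahrsch. Verw. Gebiete} 63, 147--235 (1983).
\bibitem{bd1}{\sc Bouleau N., Denis L.} ``Energy image density property and the lent particle method for Poisson measures'', {\it J. Funct. Anal.} 257, 1144--1174 (2009).
\bibitem{bd2}{\sc Bouleau N., Denis L.} ``Application of the lent particle method to Poisson driven SDE's'', {\it Probab. Theory Relat. Fields} 151, 403--433 (2011).
\bibitem{bd3}{\sc Bouleau N., Denis L.} ``Iteration of the lent particle method for existence of smooth densities of Poisson functionals'', arXiv:1301.6389 (2013).
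\bibitem{bh}{\sc Bouleau N., Hirsch F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter (1991).
\bibitem{crz}{\sc Chen Y., Ren J., Zhang H.} ``Integration by parts formulas of McKean--Vlasov SDEs with jumps and some applications'', arXiv:2605.21038 (2026).
\bibitem{fournier}{\sc Fournier N.} ``Smoothness of the law of some one-dimensional jumping S.D.E.s with non-constant rate of jump'', {\it Electron. J. Probab.} 13 (2008), arXiv:0704.3922.
\bibitem{fk}{\sc Fujiwara T., Kunita H.} ``Stochastic differential equations of jump type and L\'evy processes in diffeomorphisms group'', {\it J. Math. Kyoto Univ.} 25, 71--106 (1985).
\bibitem{lp}{\sc Last G., Penrose M.} {\it Lectures on the Poisson Process}, Cambridge University Press (2017).
\bibitem{mr}{\sc Marinelli C., R\"ockner M.} ``On maximal inequalities for purely discontinuous martingales in infinite dimensions'', arXiv:1308.2648 (2013).
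\bibitem{picard}{\sc Picard J.} ``On the existence of smooth densities for jump processes'', {\it Probab. Theory Relat. Fields} 105, 481--511 (1996).
\bibitem{protter}{\sc Protter P.} {\it Stochastic Integration and Differential Equations}, 2nd ed., Springer (2004), Chapter V.
\end{thebibliography}

\end{document}
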